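\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}

\begin{document}
\title{How to Play Against Your Equals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandl and Brandt characterize Nash equilibrium by consequentialism, consistency, and rationality. Their work leaves open what these axioms imply in symmetric games. For every number of players and every group of symmetries, we determine all total rules for symmetric play that satisfy them. The rules form a polytope, which reduces to Nash equilibrium exactly when the group is trivial. With two interchangeable players it is a segment running from Nash equilibrium to risk dominance. We also identify stronger axioms that restore Nash equilibrium.
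\end{abstract}

\section{After you}

Two drivers reach a one-lane bridge from opposite ends. Waiting pays $0$. Going pays $1$ if the other driver waits and $-3$ if she goes too. Nothing distinguishes the drivers, so any advice must be the same for both. What should it be?

Call a mixed strategy that both drivers use a \emph{convention}. A \emph{rule} names the acceptable conventions in every symmetric game, and we ask three things of it. Giving both drivers a second way to wait, with the same consequences as the first, should change nothing (Axiom~\ref{ax:clone}). A convention that is acceptable on a wet road and on a dry one should be acceptable when the drivers do not know which it is (Axiom~\ref{ax:cons}). And an action that is strictly best whatever the other driver does should be taken at least some of the time (Axiom~\ref{ax:rat}).

On the class of all finite games, these requirements leave only Nash equilibrium \citep[Theorem~1]{bb2024}. The proof of that theorem manipulates the actions of each player separately, which destroys symmetry, so it does not tell us what to say to the drivers.

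Symmetric Nash equilibrium meets the requirements, and it tells each driver to go with probability $1/4$. But so does the following rule. Compare actions two at a time, against an opponent who is equally likely to take either, and play a maximin strategy in the resulting table of comparisons. This rule tells both drivers to wait.

Our main result, Theorem~\ref{thm:main}, finds every rule that meets the requirements and always gives some advice, for any number of players and any kind of symmetry among them. Under each such rule, a player evaluates a deviation as though some of her equals might be copying her old action, her new action, or one another, with probabilities that are the same in every game.

\section{Two of a kind}\label{sec:two}

A symmetric two-player game is a function $u\colon A\times A\to\mathbb R$ on a finite nonempty set $A$, where $u(a,b)$ is the payoff from playing $a$ against $b$. A rule assigns to each game a nonempty set $F(u)\subseteq\Delta(A)$. The three requirements are as follows.
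\begin{enumerate}[label=(\roman*),nosep]
\item \textbf{Consequentialism.} If $\phi\colon A'\to A$ is onto and $u'(a,b)=u(\phi(a),\phi(b))$, then $p'\in F(u')$ if and only if the image $\phi_*p'$ of $p'$ belongs to $F(u)$.
\item \textbf{Consistency.} $F(u)\cap F(v)\subseteq F(\lambda u+(1-\lambda)v)$ for $0\le\lambda\le1$.
\item \textbf{Rationality.} Every $p\in F(u)$ gives positive probability to a strictly dominant action, if there is one.
\end{enumerate}

The advantage of $a$ over $b$ against an opponent who is equally likely to play either is
\[
\rho_u(a,b)\coloneqq\tfrac12\bigl(u(a,a)+u(a,b)-u(b,a)-u(b,b)\bigr).
\]
For $t\in[0,1]$, let $F_t(u)$ be the set of symmetric Nash equilibrium strategies of the game $(1-t)u+t\rho_u$.

\begin{proposition}\label{prop:two}
A rule for symmetric two-player games satisfies consequentialism, consistency, and rationality if and only if it equals $F_t$ for some $t\in[0,1]$. Different values of $t$ give different rules.
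\end{proposition}

The rule $F_0$ is symmetric Nash equilibrium. Since $\rho_u$ is skew-symmetric, $F_1$ selects its maximin strategies. In a $2\times2$ coordination game with a risk-dominant equilibrium, $F_1$ selects that equilibrium alone. At the bridge, $F_t$ has each driver go with probability $(1-2t)/(4-4t)$ if $t\le1/2$ and wait otherwise. We derive the proposition from the general result, to which we now turn.

\section{Who moves with whom}\label{sec:general}

Fix a set of players $N=\{1,\ldots,n\}$ with $n\ge2$ and a group $\Gamma$ of permutations of $N$. The orbits of $\Gamma$ are \emph{roles}, and $r(j)$ is the role of player $j$. Each role $r$ has a finite nonempty set of actions $A_r$, and we treat the action sets of different roles as disjoint. A permutation $\gamma\in\Gamma$ acts on action profiles $a\in\prod_jA_{r(j)}$ by $(\gamma a)_{\gamma(j)}=a_j$. A \emph{game} is a family of payoff functions $u=(u_j)_{j\in N}$ such that
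\[
u_{\gamma(j)}(\gamma a)=u_j(a)\qquad\text{for all }\gamma,\ j,\ a.
\]
The group of all permutations gives the usual symmetric games, and the trivial group gives all finite games. Other groups give, for instance, markets with identical buyers and identical sellers, or players arranged around a circle. Fix a representative $i_r$ of each role, and let $\Gamma_r$ be the subgroup that fixes $i_r$. To specify a game is to specify a $\Gamma_r$-invariant function $u_{i_r}$ for each role.

A \emph{convention} is a family $p=(p_r)_r$ with $p_r\in\Delta(A_r)$. A \emph{rule} $F$ assigns a set of conventions $F(u)$ to each game, for all choices of action sets. It is \emph{total} if this set is never empty. An action \emph{dominates} another if it pays strictly more against every action profile of the other players. It is \emph{dominant} if it dominates every other action of its role.

Given onto maps $\phi_r\colon A'_r\to A_r$, write $u\circ\phi$ for the game in which each action $b'\in A'_r$ has the consequences of $\phi_r(b')$, and write $\phi_*p'$ for the image of a convention $p'$. Passing from $u$ to $u\circ\phi$ is called \emph{cloning}.

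\begin{axiom}[Consequentialism]\label{ax:clone}
$p'\in F(u\circ\phi)$ if and only if $\phi_*p'\in F(u)$.
\end{axiom}

\begin{axiom}[Consistency]\label{ax:cons}
For games $u,v$ with the same action sets and $0\le\lambda\le1$, $F(u)\cap F(v)\subseteq F(\lambda u+(1-\lambda)v)$.
\end{axiom}

\begin{axiom}[Rationality]\label{ax:rat}
If $b\in A_r$ is dominant in $u$ and $p\in F(u)$, then $p_r(b)>0$.
\end{axiom}

By induction, Axiom~\ref{ax:cons} extends to convex combinations of finitely many games. We assume neither continuity nor invariance to the scale of payoffs.

To describe the rules that satisfy the axioms, call a partition of $N$ a \emph{pattern} if each of its blocks lies within a role. Given a pattern $\pi$ and a convention $p$, let $X^\pi$ be the random action profile in which each block independently draws one action from the strategy of its role, and all members of the block play that action.

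Fix a role $r$ and write $i=i_r$. A \emph{scenario} for $r$ is a pair $s=(\pi,K)$, where $\pi$ is a pattern and $K$ is either empty or a block of $\pi$ contained in $r\setminus\{i\}$. Let $S_r$ be the finite set of these scenarios. Player $i$ considers switching to an action $b\in A_r$. In scenario $s$, the players in $K$ already use $b$, and everyone else follows $X^\pi$. Her \emph{gain} from switching is
\begin{equation}\label{eq:gain}
g_s(u;b,p)\coloneqq\E\Bigl[u_i\bigl(b_{K\cup\{i\}},X^\pi_{N\setminus(K\cup\{i\})}\bigr)-u_i\bigl(b_K,X^\pi_{N\setminus K}\bigr)\Bigr],
\end{equation}
where $b_K$ means that all members of $K$ play $b$. The pattern before the switch is $s^-\coloneqq\pi$. The pattern $s^+$ after the switch is obtained by removing $i$ from her block and adding her to $K$. If $K$ is empty, she forms a block by herself.

A \emph{weighting} $w$ specifies a $\Gamma_r$-invariant probability distribution $w_r$ on $S_r$ for each role. It is \emph{balanced} if, for each $r$, the patterns $s^-$ and $s^+$ have the same distribution under $w_r$. In words, a player expects the same company after a switch as before it. The balanced weightings form a polytope. For any weighting, define
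\begin{equation}\label{eq:Fw}
\begin{aligned}
G_w(u;b,p)&\coloneqq\sum_{s\in S_r}w_r(s)\,g_s(u;b,p)\qquad(b\in A_r),\\
F_w(u)&\coloneqq\{p\colon G_w(u;b,p)\le0\text{ for every action }b\text{ of every role}\}.
\end{aligned}
\end{equation}
The \emph{Nash rule} selects the conventions that are Nash equilibria. It equals $F_{w^0}$, where the balanced weighting $w^0$ puts probability one on the scenario with singleton blocks and $K=\emptyset$.

\begin{theorem}\label{thm:main}
A rule is total and satisfies Axioms~\ref{ax:clone}--\ref{ax:rat} if and only if it equals $F_w$ for a balanced weighting $w$. This balanced weighting is unique.
\end{theorem}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

The proof rests on three lemmas. The first finds the weighting, the second shows that it is balanced, and the third shows that nothing allowed by the weighting can be left out. We sketch their proofs here and give them in full in Appendix~\ref{app:lemmas}.

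We first record some consequences of \eqref{eq:gain}. The gain is linear in $u$ and polynomial in $p$. It is unaffected by cloning:
\begin{equation}\label{eq:clone}
g_s(u\circ\phi;b',p')=g_s(u;\phi(b'),\phi_*p').
\end{equation}
If $b$ is itself drawn from $p_r$, the two profiles in \eqref{eq:gain} are distributed as $X^{s^+}$ and $X^{s^-}$, so
\begin{equation}\label{eq:average}
\sum_{b\in A_r}p_r(b)\,g_s(u;b,p)=\E\,u_{i_r}(X^{s^+})-\E\,u_{i_r}(X^{s^-}).
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
\sum_{b\in A_r}p_r(b)\,G_w(u;b,p)=0\qquad\text{if $w$ is balanced.}
\end{equation}
Finally, a real function $h$ on actions defines a \emph{bonus game}, also denoted $h$, in which player $j$ receives $h(a_j)$. In every scenario,
\begin{equation}\label{eq:bonus}
g_s(h;b,p)=h(b)-\sum_{a\in A_r}p_r(a)h(a).
\end{equation}

\begin{lemma}\label{lem:contain}
If $F$ is total and satisfies Axioms~\ref{ax:clone}--\ref{ax:rat}, there is a weighting $w$ such that $F(u)\subseteq F_w(u)$ for every game $u$.
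\end{lemma}

\paragraph{Proof sketch.} Collect the vectors $(g_s(u;b,p))_{s\in S_r}$ over all games, all selected conventions, and all actions of role $r$. Playing two games side by side shows that this collection is convex. It contains no strictly positive vector. If it did, we could replace the actions by many new ones, each a randomly assigned clone, and average over the assignments. Distinct new actions would behave like independent draws from $p$, so every action profile would reproduce a scenario, and an unused copy of $b$ would be dominant. A hyperplane separating the collection from the positive orthant supplies $w_r$.

\begin{lemma}\label{lem:balance}
The rule $F_w$ is total if and only if $w$ is balanced.
\end{lemma}

\paragraph{Proof sketch.} If $w$ is balanced, totality follows from \eqref{eq:zero} and a fixed point. If not, \eqref{eq:average} yields a game in which the average gain is positive at and near the uniform convention. We add a large multiple of a game resembling rock-paper-scissors, in which all scenarios give the same gains. This excludes every convention far from the uniform one and leaves average gains unchanged, so nothing can be selected.

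\begin{lemma}\label{lem:all}
Let $w$ be balanced. If $F$ is total, satisfies Axioms~\ref{ax:clone} and~\ref{ax:cons}, and has $F(u)\subseteq F_w(u)$ for every $u$, then $F=F_w$.
\end{lemma}

\paragraph{Proof sketch.} Suppose first that $p\in F_w(u)$ has full support. Center the rock-paper-scissors game $c$ at $p$. For large $M$, $p$ is the only member of $F_w(u+Mc)$ and of $F_w(u-Mc)$. Thus $F$ selects it in both games, and hence in their average. For a general $p$, we write $u$ as an average of a bonus game and of games in which every unused action is a clone of a used one. Deleting those clones returns us to full support.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be total and satisfy the axioms. Lemma~\ref{lem:contain} gives a weighting $w$ with $F\subseteq F_w$. Then $F_w$ is total, so $w$ is balanced by Lemma~\ref{lem:balance}, and $F=F_w$ by Lemma~\ref{lem:all}.

Conversely, let $w$ be balanced. The rule $F_w$ is total by Lemma~\ref{lem:balance}. It satisfies Axiom~\ref{ax:clone} by \eqref{eq:clone} and Axiom~\ref{ax:cons} by linearity. If $b\in A_r$ is dominant and $p_r(b)<1$, the difference inside the expectation in \eqref{eq:gain} is nonnegative, and it is positive with positive probability. Then $G_w(u;b,p)>0$ and $p\notin F_w(u)$. This gives Axiom~\ref{ax:rat}. Uniqueness is proved in Appendix~\ref{app:unique}.
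\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Player 1 has three scenarios. Her opponent draws independently, already plays $b$, or shares her current action. In the first, the players are apart before and after the switch. The second brings them together and the third separates them. The balanced weightings are therefore $(1-t,t/2,t/2)$ with $t\in[0,1]$. Extending payoffs bilinearly,
\[
G_w(u;b,p)=(1-t)\bigl(u(b,p)-u(p,p)\bigr)+t\rho_u(b,p).
\]
Since $\rho_u(p,p)=0$, we have $F_w=F_t$.
\end{proof}

\begin{corollary}\label{cor:trivial}
Totality and Axioms~\ref{ax:clone}--\ref{ax:rat} characterize the Nash rule if and only if $\Gamma$ is trivial.
\end{corollary}

\begin{proof}
If $\Gamma$ is trivial, each role has one scenario. Otherwise some role has several, so the uniform weighting differs from $w^0$. To see that it is balanced, send $s=(\pi,K)$ to $(s^+,L)$, where $L$ consists of the other members of $i_r$'s block in $\pi$. This map is an involution of $S_r$ that exchanges $s^-$ and $s^+$.
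\end{proof}

The theorem also tells us what further requirements achieve. A rule is \emph{invariant to lotteries} if, whenever finitely many mixed strategies are added as new actions, it selects exactly the conventions that induce selected conventions of the original game. Here each player's lottery is resolved independently, and payoffs are expected payoffs.

\begin{corollary}\label{cor:extra}
Let $w$ be balanced.
\begin{enumerate}[label=(\roman*),nosep]
\item $F_w$ is invariant to lotteries if and only if it is the Nash rule.
\end{enumerate}
Suppose in addition that there is a single role, with representative $i$.
\begin{enumerate}[label=(\roman*),nosep,start=2]
\item $F_w$ never uses a dominated action if and only if $K=\emptyset$ with probability one.
\item $F_w$ is convex-valued if and only if, with probability one, every player belongs to $K$ or to the block of $i$. These are exactly the rules that select the maximin strategies of the skew-symmetric matrix
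\begin{equation}\label{eq:risk}
\rho(b,a)\coloneqq\sum_{K\subseteq N\setminus\{i\}}\beta(K)\bigl[u_i(b_{K\cup\{i\}},a_{K^c})-u_i(b_K,a_{K^c\cup\{i\}})\bigr],
\end{equation}
where $K^c\coloneqq N\setminus(K\cup\{i\})$ and $\beta$ is a $\Gamma_r$-invariant distribution with $\beta(K)=\beta(K^c)$.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:extra}. With two interchangeable players, avoiding dominated actions singles out $F_0$ and convexity singles out $F_1$. With three or more, avoiding dominated actions no longer gives the Nash rule. A player may, for example, always respond to a single draw from the convention, shared by all her opponents.

\section{Cloning one player at a time}\label{sec:separate}

Axiom~\ref{ax:clone} gives the same clones to all players in a role, as it must if conventions are to remain conventions. There is a second way to bring consequentialism to symmetric games. One can allow asymmetric play and a different cloning map for each player, provided that both games happen to be symmetric. For instance, exchanging the labels of one player's two actions turns a pure coordination game into an anti-coordination game.

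In this section $\Gamma$ contains all permutations. A \emph{profile rule} $f$ assigns to each game a set of strategy profiles $\sigma\in\Delta(A)^n$. It satisfies \emph{separate cloning} if, whenever $u$ and $u'=u\circ(\phi_1,\ldots,\phi_n)$ are both symmetric and each $\phi_j$ is onto,
\[
\sigma'\in f(u')\quad\Longleftrightarrow\quad\bigl((\phi_j)_*\sigma'_j\bigr)_{j\in N}\in f(u).
\]

\begin{proposition}\label{prop:separate}
Let $f$ be a profile rule that satisfies separate cloning and consistency.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f$ is total and never uses a dominated action, it selects only Nash equilibria.
\item If $f$ selects a symmetric profile in every game and always has each player give positive probability to a dominant action, then the symmetric profiles it selects are exactly the symmetric Nash equilibria.
\item Part (i) fails without totality. The hypotheses of (i) and (ii) together do not force $f$ to select all Nash equilibria.
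\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:separate}, builds a symmetric game from modular arithmetic in which separate cloning can give each player an identity. Allowing asymmetric play is not enough by itself. Consider the rule that selects $\sigma$ whenever $\frac1n\sum_j\sigma_j$ is a symmetric equilibrium strategy. It is total and consistent, respects cloning by a common map, and never uses a dominated action. Yet it selects miscoordination in a pure coordination game.

\section{Independence of the axioms}

\begin{proposition}
For every $\Gamma$, each of totality and Axioms~\ref{ax:clone}--\ref{ax:rat} is independent of the other three.
\end{proposition}

\begin{proof}
Each rule below has all the properties except the one named.
\begin{enumerate}[wide=0pt]
\item \textbf{Consequentialism.} Always select the uniform convention. Cloning one of two actions changes the probability of the other.
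\item \textbf{Consistency.} Select the conventions that use no dominated action. Give every role the actions $0$ and $1$. Let $u_j(a)$ be $2a_j$ if all other players choose $0$ and $-a_j$ otherwise, and let $v_j(a)\coloneqq a_j-u_j(a)$. Playing $0$ is selected in $u$ and in $v$, but $1$ is dominant in their average.
\item \textbf{Rationality.} Select every convention.
\item \textbf{Totality.} Select nothing.\qedhere
\end{enumerate}
\end{proof}

\section{Discussion}

The axioms are those of \citet{bb2024}, whose Theorem~1 is the case of Theorem~\ref{thm:main} in which $\Gamma$ is trivial. They also show that only equilibria can be selected in several subclasses, including zero-sum games \citep[see also][]{bb2019} and potential games. These subclasses are closed under cloning the actions of a single player, and symmetric games are not. They further treat approximate versions of the axioms, which we do not.

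Two of our devices come from their proof: averaging over rearranged clones to create a dominant action, and writing a game as an average of games with a unique solution. \citet{brandl2026} and \citet{whitmeyer2026} use related arguments for correlated and Berk-Nash equilibrium. Both rely, as we do, on auxiliary zero-sum games to show that all solutions are selected, and both assume a closed graph. That consequentialism and consistency allow games to be played side by side was observed by \citet{sstw2025}. Obtaining weights from consistency by separating convex sets goes back to \citet{young1975}. The scenarios, the balance condition, and the decomposition behind Lemma~\ref{lem:all} are, to our knowledge, new. Invariance to lotteries is a version of the invariance requirement of \citet{km1986}.

\citet[Theorem~2]{bb2026} also study symmetric two-player games. Their solution concepts return sets of actions, and they assume that every symmetric subgame has a unique equilibrium. Our rules return mixed strategies and apply to every game with the given symmetry.

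Some of the rules in the polytope are familiar from other settings. The sign of $\rho_u$ is the risk-dominance criterion of \citet{hs1988} for symmetric $2\times2$ coordination games. Taking $|K|$ uniformly distributed in \eqref{eq:risk} gives the criterion associated with two-action global games \citep{kim1996}. Resolving cycles of pairwise comparisons by a maximin strategy is the idea behind maximal lotteries \citep{fishburn1984,bbs2016}.

\citet{on2006} study evolution on regular graphs of degree $k\ge3$. Under birth-death updating and weak selection, their pair approximation gives the replicator equation for the game $u+2\rho_u/(k-2)$. The symmetric equilibria of that game form $F_{2/k}(u)$. Proposition~\ref{prop:two} arrives at the same correction to payoffs without a graph or a dynamic, and shows that the axioms permit no other kind.

\appendix

\section{Proofs for the classification}\label{app:lemmas}

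Throughout, $\|u\|$ is the largest absolute payoff in $u$, so $|g_s(u;b,p)|\le2\|u\|$. For an action profile $a$, let $\pi(a)$ be the pattern that groups together the players with the same role and the same action. The pattern $\pi(X^\pi)$ either equals $\pi$ or has fewer blocks.

\subsection{Proof of Lemma~\ref{lem:contain}}

\begin{claim}\label{clm:scramble}
Let $A$ be finite, $p\in\Delta(A)$, and $\varepsilon>0$. There are a finite set $T$, a distribution $q\in\Delta(T)$, and a random map $\phi\colon T\to A$ with two properties. Every realization of $\phi$ is onto and satisfies $\phi_*q=p$. For distinct $t_1,\ldots,t_k\in T$ with $k\le n$, the law of $(\phi(t_1),\ldots,\phi(t_k))$ is within $\varepsilon$ of $p^{\otimes k}$ in total variation.
\end{claim}

\begin{proof}
Let $\eta>0$. The point $p$ lies in the relative interior of $\Delta(\supp p)$, where rational points are dense. Hence $p$ is a convex combination $\sum_{l=1}^L\alpha_lp^l$ of rational distributions, each within $\eta$ of $p$ in total variation. Let $p^0$ be a rational distribution with full support on $A$, also within $\eta$ of $p$, and set $\alpha_0\coloneqq0$. Let $m\ge n$ be a common multiple of all the denominators.

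Set $T\coloneqq\{0,\ldots,L\}\times\{1,\ldots,m\}$ and $q(l,x)\coloneqq\alpha_l/m$. Independently for each $l$, choose $\phi(l,\cdot)$ uniformly among the maps that take each value $a$ exactly $mp^l(a)$ times. Then $\phi_*q=p$, and $\phi$ is onto because $p^0$ has full support.

The images of $k\le n$ distinct points are draws without replacement from urns of size $m$. Their law is within $n^2/m$ of the law of the same draws with replacement, which is within $n\eta$ of $p^{\otimes k}$. Take $\eta$ small and then $m$ large.
\end{proof}

Fix a role $r$, write $i=i_r$, and define the nonempty set
\[
\Sigma_r\coloneqq\bigl\{(g_s(u;b,p))_{s\in S_r}\colon u\text{ is a game},\ p\in F(u),\ b\in A_r\bigr\}\subseteq\mathbb R^{S_r}.
\]
The action sets vary with $u$.

\begin{claim}\label{clm:convex}
The set $\Sigma_r$ is convex.
\end{claim}

\begin{proof}
Take points arising from $(u,p,b)$ and $(u',p',b')$. Give each role the product of its two action sets, and let $\psi$ and $\psi'$ be the coordinate projections. By Axiom~\ref{ax:clone}, the product convention $p\otimes p'$ is selected in $u\circ\psi$ and in $u'\circ\psi'$. By Axiom~\ref{ax:cons}, it is selected in $v\coloneqq\lambda\,u\circ\psi+(1-\lambda)\,u'\circ\psi'$. By \eqref{eq:clone},
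\[
g_s\bigl(v;(b,b'),p\otimes p'\bigr)=\lambda g_s(u;b,p)+(1-\lambda)g_s(u';b',p').\qedhere
\]
\end{proof}

\begin{claim}\label{clm:positive}
No point of $\Sigma_r$ has all coordinates strictly positive.
\end{claim}

\begin{proof}
Suppose $p\in F(u)$ and $g_s(u;b,p)>0$ for every $s\in S_r$. Apply Claim~\ref{clm:scramble} to the strategy of each role, with independent random maps. This gives new action sets, a convention $q$, and a random family of onto maps $\phi$. Give role $r$ one more action $*$, with $q_r(*)=0$ and $\phi_r(*)=b$. By Axiom~\ref{ax:clone}, $q\in F(u\circ\phi)$ for each of the finitely many realizations of $\phi$. By Axiom~\ref{ax:cons}, $q\in F(v)$ for $v\coloneqq\E[u\circ\phi]$.

Let $t$ be any action profile of $v$ with $t_i\ne*$. Put $K\coloneqq\{j\colon t_j=*\}$, so that $s\coloneqq(\pi(t),K)$ is a scenario for $r$. The law of $\phi(t)$ is within $n\varepsilon$ of the law of $(b_K,X^{\pi(t)}_{N\setminus K})$. Therefore
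\[
\bigl|v_i(*,t_{-i})-v_i(t)-g_s(u;b,p)\bigr|\le4n\varepsilon\|u\|.
\]
Since $S_r$ is finite, $*$ is dominant in $v$ when $\varepsilon$ is small. But $q_r(*)=0$, contrary to Axiom~\ref{ax:rat}.
\end{proof}

By Claims~\ref{clm:convex} and~\ref{clm:positive}, there is a nonzero vector $w_r$ with $w_r\cdot x\le w_r\cdot y$ for every $x\in\Sigma_r$ and every strictly positive $y$. Letting one coordinate of $y$ grow shows that $w_r\ge0$. Letting $y\to0$ shows that $w_r\cdot x\le0$ on $\Sigma_r$. Normalize $w_r$ to sum to one. Since $g_{\gamma s}=g_s$ for $\gamma\in\Gamma_r$, averaging $w_r$ over $\Gamma_r$ preserves the inequality. Doing this for each role gives a weighting with $F\subseteq F_w$.\qed

\subsection{Proof of Lemma~\ref{lem:balance}}

\begin{claim}\label{clm:anchor}
Suppose every role has $2d+1$ actions, where $d\ge1$, and $p$ has full support. There are a game $c$ and a number $\delta>0$ such that, for every weighting $w$ and convention $q$:
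\begin{enumerate}[label=(\alph*),nosep]
\item $\sum_{b\in A_r}q_r(b)G_w(c;b,q)=0$ for every role $r$;
\item $G_w(c;b,p)=0$ for every action $b$;
\item $\max_bG_w(c;b,q)$ and $\max_bG_w(-c;b,q)$ are both at least $\delta\|q-p\|_1$.
\end{enumerate}
\end{claim}

\begin{proof}
Regard conventions as vectors indexed by the disjoint union of the action sets, and number the roles cyclically. For each $r$, choose a basis $e_{r1},\ldots,e_{rd},f_{r1},\ldots,f_{rd}$ of the vectors that are supported on $A_r$ and orthogonal to $p_r$. Define the skew-symmetric matrix
\[
C\coloneqq\sum_r\sum_{k=1}^d\bigl(e_{rk}f_{r+1,k}^\top-f_{r+1,k}e_{rk}^\top\bigr).
\]
For every vector $z$ and role $r$, we have $p_r\cdot Cz=0$. The chosen vectors are linearly independent, so $Cz=0$ exactly when $z$ is orthogonal to all of them, that is, when each $z_r$ is a multiple of $p_r$. If there are at least two roles, $C$ vanishes on each $A_r\times A_r$. Define a game by
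\[
c_i(a)\coloneqq\sum_{j\ne i}\frac{C(a_i,a_j)}{|r(j)\setminus\{i\}|}.
\]

Fix a convention $q$ and a scenario for $r$, write $i=i_r$, and extend $C$ bilinearly. When $i$ switches to $b$, the expected change in $C(a_i,a_j)$ is
\begin{equation}\label{eq:pair}
C(b,q_{r(j)})-C(q_r,q_{r(j)}).
\end{equation}
This is immediate if $j$ is neither in $K$ nor in the block of $i$. If $j\in K$, the change is $C(b,b)-C(q_r,b)$. If $j$ is in the block of $i$, it is $C(b,q_r)-\sum_aq_r(a)C(a,a)$. In these two cases $r(j)=r$, and by skew-symmetry both expressions and \eqref{eq:pair} equal $C(b,q_r)$.

Now sum over $j$. Every role contributes with total weight one, except that role $r$ is absent if $r=\{i\}$. In that case there are at least two roles, so the absent term is zero. Hence, for every weighting,
\[
G_w(c;b,q)=(Cq)(b)-q_r\cdot Cq\qquad(b\in A_r).
\]
This gives (a), and it gives (b) because $Cp=0$.

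For (c), put $z\coloneqq q-p$. Since $q\cdot Cq=0$,
\[
\sum_r\max_{b\in A_r}G_w(\pm c;b,q)=\sum_r\max_{b\in A_r}(\pm Cz)(b).
\]
Consider the right-hand side on the subspace where each $z_r$ has coordinate sum zero. Each maximum is nonnegative because $p_r\cdot Cz=0$. As $p$ has full support, they all vanish only if $Cz=0$, which on this subspace means $z=0$. The right-hand side is continuous and positively homogeneous, so it is at least a positive multiple of $\|z\|_1$. Dividing by the number of roles gives (c).
\end{proof}

Suppose $w$ is balanced. On the compact convex set of conventions, the correspondence $p\mapsto\prod_r\Delta(\argmax_{b\in A_r}G_w(u;b,p))$ has nonempty convex values and a closed graph. It therefore has a fixed point \citep{kakutani1941}. At the fixed point, each maximum equals the average in \eqref{eq:zero}, which is zero. Thus $F_w$ is total.

Suppose instead that $w$ is not balanced. For some role $r$, the $\Gamma_r$-invariant function
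\[
D(\pi)\coloneqq w_r\{s\colon s^+=\pi\}-w_r\{s\colon s^-=\pi\}
\]
is not identically zero. Among patterns with $D(\pi)\ne0$, choose $\pi^*$ with the most blocks, and let $O$ be its $\Gamma_r$-orbit. Give each role $2n+1$ actions and let $p$ be uniform. Set $u_{i_r}(a)\coloneqq D(\pi^*)\one\{\pi(a)\in O\}$, and give the other roles zero payoffs.

If $D(\pi)\ne0$, the choice of $\pi^*$ implies that $\pi(X^\pi)\in O$ is possible only when $\pi\in O$. For $\pi\in O$, this event has a probability $\theta>0$ that does not depend on $\pi$. By \eqref{eq:average},
\begin{equation}\label{eq:unbalanced}
\sum_{b\in A_r}p_r(b)G_w(u;b,p)=\sum_\pi D(\pi)\,\E\,u_{i_r}(X^\pi)=|O|\,\theta\,D(\pi^*)^2>0.
\end{equation}

Take $c$ from Claim~\ref{clm:anchor}. If $F_w$ were total, we could choose $q^M\in F_w(u+Mc)$ for every $M>0$. Then
\[
G_w(u;b,q^M)+MG_w(c;b,q^M)\le0\qquad\text{for every }b.
\]
By (c), $M\delta\|q^M-p\|_1\le2\|u\|$, so $q^M\to p$. By (a), $\sum_{b\in A_r}q^M_r(b)G_w(u;b,q^M)\le0$. Letting $M\to\infty$ contradicts \eqref{eq:unbalanced}.\qed

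\subsection{Proof of Lemma~\ref{lem:all}}

Both $F$ and $F_w$ satisfy Axiom~\ref{ax:clone}, so we may clone actions and merge clones freely.

\begin{claim}\label{clm:full}
If $p\in F_w(u)$ has full support, then $p\in F(u)$.
\end{claim}

\begin{proof}
Clone actions, giving every clone positive probability, until all roles have the same odd number of actions, at least three. By \eqref{eq:zero} and full support, $G_w(u;b,p)=0$ for every $b$. Since gains are polynomial in the convention, there is an $L$ such that $|G_w(u;b,q)|\le L\|q-p\|_1$ for all $b$ and $q$.

Take $c$ and $\delta$ from Claim~\ref{clm:anchor}, and let $M>L/\delta$. By (b) and (c), $F_w(u+Mc)=F_w(u-Mc)=\{p\}$. As $F$ is total and contained in $F_w$, it selects $p$ in both games. Axiom~\ref{ax:cons} gives $p\in F(u)$.
\end{proof}

\begin{claim}\label{clm:bonus}
If $h\le0$ and $h=0$ on the support of each $p_r$, then $F$ selects $p$ in the bonus game $h$.
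\end{claim}

\begin{proof}
Actions of the same role with the same bonus are clones. Merge them. By \eqref{eq:bonus}, the only convention that $F_w$ selects in the merged game has each role play its action with bonus zero. By totality, $F$ selects this convention, and it is the image of $p$.
\end{proof}

For a convention $p$ and a game $v$ with the same action sets, define a bonus $h^v$ and a game $\Pi v$ by
\[
h^v(b)\coloneqq G_w(v;b,p)\qquad\text{and}\qquad\Pi v\coloneqq v-h^v.
\]
The map $\Pi$ is linear. By \eqref{eq:zero} and \eqref{eq:bonus},
\begin{equation}\label{eq:project}
G_w(\Pi v;b,p)=0\qquad\text{for every }b.
\end{equation}

Now fix any $p\in F_w(u)$, and let $Z_r\coloneqq A_r\setminus\supp p_r$. By splitting a used action into many used clones, we may assume that $\supp p_r$ contains disjoint sets $H_z$ of size $n+1$, one for each $z\in Z_r$. Let $\mathcal B_r$ consist of the singletons $\{a\}$ with $a\in\supp p_r$ and the sets $\{z\}\cup H_z$ with $z\in Z_r$. The indicators of these sets form a basis of $\mathbb R^{A_r}$. Hence the products
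\begin{equation}\label{eq:product}
a\longmapsto\prod_{j\in N}\one\{a_j\in B_j\}\qquad(B_j\in\mathcal B_{r(j)})
\end{equation}
span all functions of action profiles. Call a game \emph{elementary} if the payoff of one representative $i_r$ is the average over $\Gamma_r$ of such a product, and the other roles receive zero. The elementary games span all games with these action sets.

\begin{claim}\label{clm:elementary}
For every elementary game $e$ and every real $\lambda$, $p\in F(\lambda\Pi e)$.
\end{claim}

\begin{proof}
Let $B_1,\ldots,B_n$ be the sets in \eqref{eq:product} that define $e$. For each unused action $z$, the set $H_z$ has $n+1$ elements, so it contains an action $y_z$ whose singleton is not among $B_1,\ldots,B_n$. Each $B_k$ then contains both $z$ and $y_z$ or neither. All payoffs in $e$ depend on actions only through membership in these sets, so $z$ and $y_z$ are clones in $e$.

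Let $\phi$ send each $z$ to $y_z$ and fix the used actions, and let $e'$ be the restriction of $e$ to the used actions. Then $e=e'\circ\phi$ and $\phi_*p=p$. By \eqref{eq:clone}, $\Pi e=(\Pi e')\circ\phi$. In the game $\lambda\Pi e'$, the convention $p$ has full support, and $F_w$ selects it by \eqref{eq:project}. Apply Claim~\ref{clm:full} and then Axiom~\ref{ax:clone}.
\end{proof}

Write $u=\sum_{k=1}^m\lambda_ke_k$ with each $e_k$ elementary. Then $u=h^u+\sum_k\lambda_k\Pi e_k$, so $u$ is the average of the $m+1$ games
\[
(m+1)h^u,\quad(m+1)\lambda_1\Pi e_1,\quad\ldots,\quad(m+1)\lambda_m\Pi e_m.
\]
Since $p\in F_w(u)$, we have $h^u\le0$, and \eqref{eq:zero} gives $h^u=0$ on the used actions. By Claims~\ref{clm:bonus} and~\ref{clm:elementary}, $F$ selects $p$ in all $m+1$ games. Axiom~\ref{ax:cons} gives $p\in F(u)$.\qed

\subsection{Uniqueness of the weighting}\label{app:unique}

Suppose $w$ and $w'$ are balanced and $F_w=F_{w'}$. For any $u$ and $p$, define $\Pi$ using $w$. By \eqref{eq:project}, $p$ is selected in both $\Pi u$ and $-\Pi u$, so $G_{w'}(\Pi u;b,p)=0$ for every $b$. By \eqref{eq:zero} and \eqref{eq:bonus}, this says that $G_{w'}(u;b,p)=G_w(u;b,p)$.

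Suppose that $D\coloneqq w_r-w'_r$ is nonzero for some $r$, and write $i=i_r$. Among scenarios with $D(s)\ne0$, choose $s^*$ whose pattern has the most blocks, and let $O$ be its $\Gamma_r$-orbit. Give each role a copy of $\{0,\ldots,n\}$, let each role mix uniformly over $\{1,\ldots,n\}$, and let $b$ be action $0$ of role $r$. Set $u_i(a)\coloneqq1$ if
\[
a_i\ne b\quad\text{and}\quad\bigl(\pi(a),\{j\in r\colon a_j=b\}\bigr)\in O,
\]
and $u_i(a)\coloneqq0$ otherwise. Give the other roles zero payoffs.

The payoff after switching to $b$ is always zero. In a scenario $s$ with $D(s)\ne0$, the payoff before the switch is one exactly when $s\in O$ and no two blocks take the same action. For $s\in O$ this has a common probability $\theta>0$. Thus $G_w(u;b,p)-G_{w'}(u;b,p)=-|O|\,\theta\,D(s^*)\ne0$, a contradiction.\qed

\section{Proof of Corollary~\ref{cor:extra}}\label{app:extra}

(i) The Nash rule is invariant to lotteries. Conversely, suppose $F_w$ is, and take $p\in F_w(u)$ and $b\in A_r$. Add each role's strategy in $p$ as an action, and also add $(1-\varepsilon)p_r+\varepsilon\delta_b$ as an action of role $r$. The pure convention that represents $p$ is selected. Because lotteries are resolved independently, the gain from switching to the perturbed lottery is, in every scenario,
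\[
\varepsilon\bigl(u_{i_r}(b,p_{-i_r})-u_{i_r}(p)\bigr)+O(\varepsilon^2),
\]
where the payoffs are those from independent mixing. Letting $\varepsilon\to0$ shows that $p$ is a Nash equilibrium. Lemma~\ref{lem:all}, applied with $w^0$, gives $F_w=F_{w^0}$.

For the other parts, let $\kappa$ be the expectation of $|K|$. The block of $i$ in $s^+$ has $|K|+1$ members. By balance, $\kappa$ is therefore also the expected number of other players in her block in $s^-$. For a game of the form $u_i(a)=\sum_{j\ne i}v(a_i,a_j)$, it follows that
\begin{equation}\label{eq:pairwise}
G_w(u;b,p)=(n-1-2\kappa)\bigl(v(b,p)-v(p,p)\bigr)+2\kappa\rho_v(b,p).
\end{equation}

(ii) If $\kappa=0$, then $K$ is empty and $i$ is alone in her block with probability one. A selected convention then uses only best responses to some distribution over the opponents' action profiles, so it uses no dominated action.

If $\kappa>0$, take three actions $x,y,z$. Let $v(y,\cdot)=1$ and $v(z,y)=M$, with all other entries zero. Let $p$ be uniform on $\{x,z\}$. By \eqref{eq:pairwise}, $G_w$ is zero at $x$ and at $z$, and it is $n-1-\kappa M/2$ at $y$. For large $M$, $p$ is selected, although $y$ dominates $x$.

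(iii) The expected number of players outside both $K$ and the block of $i$ is $n-1-2\kappa$. Suppose it is positive, and let $v$ be the $2\times2$ identity matrix. Then $\rho_v=0$, so $F_w(u)$ consists of the two pure strategies and the uniform one. This set is not convex.

Suppose it is zero. Each scenario with positive weight is then determined by $K$, since its pattern is $\{K,N\setminus K\}$, with the empty set omitted. Call its weight $\beta(K)$. The pattern after the switch in scenario $K$ is the pattern before the switch in scenario $K^c$. Balance is thus equivalent to $\beta(K)=\beta(K^c)$, which makes \eqref{eq:risk} skew-symmetric. Moreover, $G_w(u;b,p)=\sum_ap(a)\rho(b,a)$. Hence $F_w(u)$ is the convex set of maximin strategies of $\rho$.\qed

\section{Proof of Proposition~\ref{prop:separate}}\label{app:separate}

\begin{claim}\label{clm:strict}
Under the hypotheses of (i), $f$ selects every strict symmetric pure equilibrium.
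\end{claim}

\begin{proof}
We first show that dominance can be iterated. Suppose $\sigma\in f(u)$, every $\sigma_j$ is supported on $B\subseteq A$, and $b\in B$ pays strictly more than $a\in B$ against every profile from $B$. Take a large finite set $T$ disjoint from $B$, and define a random onto map $\phi\colon B\cup T\to A$ as follows. It fixes $B$. It assigns the actions in $A\setminus B$ to distinct points of $T$, chosen uniformly, and it sends the rest of $T$ to $b$. By cloning and consistency, $\sigma$ is selected in $\E[u\circ\phi]$. The image of any given profile leaves $B$ with probability at most $n|A|/|T|$. For large $T$, $b$ therefore dominates $a$ in the averaged game, so $\sigma$ does not use $a$.

Now let $(o,\ldots,o)$ be a strict equilibrium of $u$. Replace each action $y\ne o$ by two clones $y^1$ and $y^2$. This gives a game $u'$ with actions $\{o\}\cup Y^1\cup Y^2$. Define a symmetric game $d$ in which $o$ always pays zero, and in which an action in $Y^1$ and an action in $Y^2$ pay, respectively,
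\[
\begin{cases}
0\text{ and }\xi&\text{if all opponents play }o,\\
L\text{ and }2L&\text{if some opponent plays in }Y^1,\\
-2L\text{ and }-L&\text{otherwise.}
\end{cases}
\]
Take $\xi>0$ small and $L$ large. In $u'+d$, each $y^2$ dominates $y^1$, and $o$ beats each $y^2$ against all profiles from $\{o\}\cup Y^2$. In $u'-d$, each $y^1$ dominates $y^2$, and $o$ beats each $y^1$ against all profiles from $\{o\}\cup Y^1$. By the first paragraph and totality, $f$ selects $(o,\ldots,o)$ in both games. It therefore does so in $u'$, and hence in $u$.
\end{proof}

Let $m>n^2+1$ be prime, and let $V\coloneqq(\mathbb Z/m\mathbb Z)^{n+1}$, with coordinates $0,\ldots,n$ and unit vectors $e_0,\ldots,e_n$. For $0\le k<n$, define $h_k\colon V\to\mathbb R$ by
\[
h_k(x)\coloneqq
\begin{cases}
-1&\text{if }x\ne0\text{ and }x_0+kx_j=0\text{ for some }j\in N,\\
0&\text{otherwise.}
\end{cases}
\]
Fix $M,\eta>0$. For $\tau\in V$, define a symmetric game $z^\tau$ in which player $j$ chooses $(y_j,\theta_j)\in V\times\{0,1\}$ and player $i$ receives
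\[
Mh_k(x)-\eta\one\{x\ne0\}-\eta\theta_i,\qquad\text{where }x\coloneqq\sum_{j\in N}y_j-\tau\text{ and }k\coloneqq\sum_{j\ne i}\theta_j.
\]

\begin{claim}\label{clm:origin}
Under the hypotheses of (i) or (ii), $f(z^0)$ contains the profile in which everyone plays $(0,0)$.
\end{claim}

\begin{proof}
This profile pays zero and every deviation pays at most $-\eta$. In case (i), Claim~\ref{clm:strict} applies.

In case (ii), the symmetric profiles selected by $f$ define a total rule satisfying Axioms~\ref{ax:clone}--\ref{ax:rat}. By Theorem~\ref{thm:main}, this rule is some $F_w$. Consider a switch to $(y,\theta)$ in a scenario with $|K|=l$. The switch leaves $k$ unchanged and moves $x$ from $ly$ to $(l+1)y$. If $l=0$, the initial payoff is zero, which is the largest possible. If $l\ge1$, the switch multiplies $x$ by a nonzero scalar, which changes neither $h_k(x)$ nor $\one\{x\ne0\}$. Every gain is therefore nonpositive, whatever $w$ is.
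\end{proof}

Set $\tau\coloneqq e_1+\cdots+e_n$. Define actions $c_0\coloneqq(e_0,1)$ and $c_j\coloneqq(e_j,0)$ for $j\in N$. The game $z^\tau$ is $z^0$ composed with the maps $\phi_j(y,\theta)\coloneqq(y-e_j,\theta)$. By separate cloning and Claim~\ref{clm:origin}, $f(z^\tau)$ contains the pure profile $(c_1,\ldots,c_n)$.

\begin{claim}\label{clm:identities}
Consider a profile of $z^\tau$ with entries in $\{c_0,\ldots,c_n\}$ in which $i$ does not play $c_0$. Her gain from switching to $c_0$ is $-2\eta$ if the profile is a permutation of $(c_1,\ldots,c_n)$, and $M-\eta$ otherwise.
\end{claim}

\begin{proof}
Let $n_j$ be the number of players using $c_j$. Then $k=n_0$, $x_0=k$, and $x_j=n_j-1$ for $j\in N$. At a permutation of $(c_1,\ldots,c_n)$, we have $x=0$ and her payoff is zero. Otherwise $n_j=0$ for some $j\in N$. Then $x\ne0$ and $x_0+kx_j=0$, so her payoff is $-M-\eta$.

After the switch, $k$ is unchanged and $x_0=k+1\ne0$. If $n'_j$ are the new counts, then $x_0+kx_j=1+kn'_j$. This is nonzero modulo $m$, so her payoff is $-2\eta$.
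\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Take $\sigma\in f(u)$ and $b\in A$, and write $R_j\coloneqq u_j(b,\sigma_{-j})-u_j(\sigma)$. Play $u$ and $z^\tau$ side by side with equal weights, as in Claim~\ref{clm:convex}. In the resulting game $\tilde u$, the profile with $\tilde\sigma_j\coloneqq\sigma_j\otimes\delta_{c_j}$ is selected.

Apply Claim~\ref{clm:scramble} independently to each $\tilde\sigma_j$, obtaining disjoint sets $T_j$, distributions $q_j$, and random maps. Combine these into one random map $\phi$ on $\{*\}\cup T_1\cup\cdots\cup T_n$, with $\phi(*)=(b,c_0)$, and use $\phi$ for every player. Then $(q_1,\ldots,q_n)$ is selected in the symmetric game $v\coloneqq\E[\tilde u\circ\phi]$.

Consider an action profile of $v$ and a player whose action lies in $T_j$. If the profile has exactly one entry in each of $T_1,\ldots,T_n$, then Claim~\ref{clm:identities} and the symmetry of $u$ show that her gain from switching to $*$ is $(R_j-2\eta)/2$. Otherwise it is at least $(M-\eta-2\|u\|)/2$. Both statements hold up to an error of at most $4n\varepsilon\|\tilde u\|$.

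Suppose $R_j>0$. Choose $\eta$ small, $M$ large, and then $\varepsilon$ small. Then $*$ dominates every action in $T_j$. In case (i), this is a contradiction, since player $j$ uses only those actions. Thus $\sigma$ is a Nash equilibrium.

In case (ii), take $\sigma$ symmetric, so that all the $R_j$ are equal. Then $*$ is dominant and unused, again a contradiction. The selected symmetric profiles are thus equilibria, and Lemma~\ref{lem:all} shows that all symmetric equilibria are selected.
\end{proof}

\begin{proof}[Proof of (iii)]
Call an action \emph{kind} if switching to it never lowers another player's payoff, and \emph{unkind} if switching to it never raises another player's payoff. Call $b$ \emph{stable} if $(b,\ldots,b)$ is an equilibrium. Select the profiles in which player 1 uses only kind stable actions and the others use only unkind stable actions. All three properties survive convex combinations of games, and stable actions are undominated.

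For separate cloning, let $u'=u\circ(\phi_1,\ldots,\phi_n)$. For each $j$, an action $b'$ is kind in $u'$ exactly when $\phi_j(b')$ is kind in $u$. Exchanging one kind action for another does not affect the other players' payoffs. So, for kind $b'$, player $j$ has the same payoffs against $(\phi_l(b'))_{l\ne j}$ as against opponents who all play $\phi_j(b')$. Hence $b'$ is stable exactly when $\phi_j(b')$ is. The same holds for unkind actions.

This rule thus meets every hypothesis of (i) except totality. In the stag hunt with actions $\{0,1\}$ and payoffs $u_i(a)=a_i\bigl(2\prod_{j\ne i}a_j-1\bigr)$, it selects $(1,0,\ldots,0)$, which is not an equilibrium.

Finally, select the Nash equilibria in which all players have the same expected payoff. This rule meets the hypotheses of both (i) and (ii). In the game with actions $\{0,1\}$ and payoffs $u_i(a)=\sum_{j\ne i}a_j$, it omits the equilibrium $(1,0,\ldots,0)$.
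\end{proof}

\end{document}
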